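\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\nn}{\nabla^{\circ}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Xo}{X^{\mathrm{ord}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
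\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Weights in the kernel of theta operators]{Weights in the kernel of theta operators\\ on Siegel modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ocherer, Kikuta and Takemori conjectured that a mod $p$ Siegel modular form which is killed by
$\Theta^{[j+1]}$, but not by $\Theta^{[j]}$, has filtration $k$ with $2k\equiv j \bmod p$, provided
that its weight is small compared with $p$. We find the range in which this holds. For $j=1$, which
is the whole conjecture in degree two, the congruence was known for $k<p$. We prove it for
$k<(p^2-1)/2$, as a consequence of a theorem valid in all weights: either $2k\equiv 1 \bmod p$, or
$k$ is a non-negative integral combination of $p$ and $(p^2-1)/2$. The bound is optimal in degree
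$n$ for $p\ge 2n+3$. We show this by constructing a form of level one and weight $(p^2-1)/2$ which,
together with the Hasse invariant, cuts out the locus of $p$-rank at most $n-2$. For $j\ge2$ the
optimal range is only linear in $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the weights of those mod $p$ Siegel modular forms that are annihilated by a
theta operator. We begin with elliptic modular forms, where the answer is classical. Let $p$ be an
odd prime. All levels will be prime to $p$. The Hasse invariant $A$ has weight $p-1$ and
$q$-expansion $1$. The \emph{filtration} $w(f)$ of a non-zero mod $p$ modular form $f$ is the weight
that remains after dividing $f$ by the largest possible power of $A$. The operator
$\theta=q\,d/dq$ interacts with it as follows.

\begin{prop}[Serre, Swinnerton-Dyer, Katz \cite{Serre,Katz-theta}]\label{classical}
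Let $f$ be a non-zero mod $p$ elliptic modular form of weight $k$.
\begin{enumerate}
\item $\theta f$ is a mod $p$ modular form of weight $k+p+1$. If $p\nmid w(f)$, then it is non-zero
and $w(\theta f)=w(f)+p+1$.
\item If $\theta f=0$, then $f=A^{a}g^p$ for a modular form $g$ and an integer $0\le a<p$. In
particular $p\mid w(f)$.
\end{enumerate}
\end{prop}

Now let $X$ be a connected component of the moduli space over $\Fpbar$ of principally polarized
abelian varieties of dimension $n\ge 2$ with full level $N\ge3$. Let $\omega$ be the determinant of
the Hodge bundle. A \emph{mod $p$ Siegel modular form} of degree $n$ and weight $k$ is a section
$F\in H^0(X,\omega^k)$. It has level one if it is invariant under $\Sp_{2n}(\Z/N)$. There is again a
Hasse invariant $A$, and we define $w(F)$ as above. The Fourier expansion $F=\sum_T a(T)q^T$ runs
over positive semi-definite symmetric matrices of size $n$ with entries in $\Z_{(p)}$. The theta
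operators of B\"ocherer and Nagaoka are
$$
\Theta^{[j]}F=\sum_T T^{[j]}a(T)q^T \qquad (1\le j\le n),
$$
where $T^{[j]}$ is the matrix of $j\times j$ minors of $T$. We define the \emph{rank} of a non-zero
$F$ as the largest rank of $T \bmod p$ among the $T$ with $a(T)\ne0$. Thus $F$ has rank $j$, for
$0<j<n$, exactly when $\Theta^{[j+1]}F=0$ and $\Theta^{[j]}F\neq0$.

Forms of rank $0$ behave as in Proposition \ref{classical}(2), see \cite{Weissauer}. Forms of
intermediate rank have no analogue in degree one. Many are congruent to theta series, for instance
Igusa's cusp form of degree $2$ and weight $35$ modulo $23$; see \cite{BKN}. Their weights are the
subject of the following conjecture.

\begin{conjecture}[B\"ocherer--Kikuta--Takemori {\cite[\S3.1]{BKT}}]\label{conj}
Let $F$ have degree $n$ and rank $j$, with $0<j<n$. If the weight of $F$ is sufficiently small
compared with $p$, then $p\mid 2w(F)-j$.
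\end{conjecture}

The conjecture does not specify a range, and the problem is to find it. In \cite{BKT} the congruence
is proved for odd $j$ in weights $k<p+(j-1)/2$. For even $j$ they treat weights up to about $2p$ or
$3p$, with the additional alternative $k\equiv j/2 \bmod (p-1)$. They also show by numerical examples
in degree two that the congruence fails in large weight. In degree two the only case is $j=1$, and
there the known range is $k<p$. Yamauchi \cite{Yamauchi} obtained statements of the same kind in
degree two without a bound on the weight, under a geometric non-vanishing hypothesis. Related results
on the filtration of $\Theta^{[n]}F$ are in \cite{CCR,RR}.

\subsection{Main results}

\subsubsection{Forms of rank one}
Our first result is an analogue of Proposition \ref{classical}(2) with no restriction on the weight.
In degree two it applies to the whole kernel of the determinant operator $\Theta^{[2]}$.

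\begin{theorem}[Theorem \ref{rank-one}]\label{intro-A}
Let $F$ be a non-zero mod $p$ Siegel modular form of degree $n\ge2$ with $\Theta^{[2]}F=0$, and let
$k=w(F)$. Then either $p\mid 2k-1$, or
$$
k=r\,\frac{p^2-1}{2}+mp \qquad\text{with integers } 0\le r\le p-2,\quad m\ge0 .
$$
If $F$ has rank one and $p\mid k$, then $k\ge p(p+1)/2$.
\end{theorem}

The number $(p^2-1)/2$ is the weight of a second Hasse invariant, which a priori lives only on the
non-ordinary locus. We show that it is the restriction of a global form of rank one. If $T \bmod p$
has rank one, let $\chi(T)=\pm1$ be the Legendre symbol of any non-zero value of the quadratic form
$T \bmod p$. Otherwise put $\chi(T)=0$. For $p\ge n+3$ there is a classical Siegel modular form
$\widetilde A=\sum_T\widetilde a(T)q^T$ of degree $n$, level one and weight $p-1$, with coefficients
in $\Z_{(p)}$ and $\widetilde A\equiv1 \bmod p$ \cite[Thm 1]{BN07}.

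\begin{theorem}[Theorem \ref{psi}, Corollary \ref{complete-intersection}]\label{intro-B}
Let $n\ge2$ and $p\ge 2n+3$. For any such $\widetilde A$, the series
$$
\Psi=\sum_T\chi(T)\,\frac{\widetilde a(T)}{p}\,q^T \bmod p
$$
is the Fourier expansion of a mod $p$ Siegel modular form of level one and rank one, whose weight and
filtration are $(p^2-1)/2$. The subscheme $A=\Psi=0$ of $X$ is the reduced locus of $p$-rank at most
$n-2$.
\end{theorem}

In degree two this gives explicit equations for the supersingular locus for all $p\ge7$.

\subsubsection{Forms of higher rank}
In rank at least two the congruence fails much earlier.

\begin{theorem}[Propositions \ref{inequality} and \ref{theta-examples}]\label{intro-C}
Let $F$ have degree $n$ and rank $j$, with $0<j<n$. Then
$$
2w(F)=j+2c(p-1)+mp \qquad\text{with integers } 0\le c<p,\quad m\ge0,\quad m\equiv j \bmod 2 .
$$
If $p>j$, then every such pair $(c,m)$ with $1\le c\le j/2$ occurs.
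\end{theorem}

The first assertion refines the Fourier--Jacobi argument of \cite{BKT}. Together, the three theorems
give the range of Conjecture \ref{conj}.

\begin{cor}\label{range}
Let $0<j<n$, and put
$$
k_j=\begin{cases}
(p^2-1)/2 & \text{if } j=1,\\
p-1+j/2 & \text{if $j$ is even},\\
p-1+(p+j)/2 & \text{if $j\ge3$ is odd}.
\end{cases}
$$
Every form $F$ of degree $n$ and rank $j$ with $w(F)<k_j$ satisfies $p\mid 2w(F)-j$. If $p\ge2n+3$,
there is a form of degree $n$ and rank $j$ with $w(F)=k_j$, and it violates this congruence.
\end{cor}

\begin{remark}
\begin{enumerate}
\item We use the filtration in the sense of Katz, which allows all sections of $\omega^k$. In
\cite{BKT} only reductions of forms in characteristic zero are allowed. The two filtrations agree
whenever the form of least weight lifts. This always happens in degree two and level one for $p\ge5$
\cite{Ichikawa}, so there Corollary \ref{range} holds for either definition. We do not study
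liftability in general.
\item For $j=1$ and $p<2n+3$ we only show that the least filtration of a counterexample is
$(p^2-1)/2$ or $(p^2+p)/2$. We also do not determine which $m$ occur in Theorem \ref{intro-A} for
$r\ge2$, or in Theorem \ref{intro-C} for $c>j/2$.
\end{enumerate}
\end{remark}

\subsection{The methods}

\subsubsection{Restriction to the non-ordinary locus}
On the ordinary locus the conjugate filtration splits the Hodge filtration, and $\Theta^{[2]}$ becomes
a differential operator of order two. It has a simple pole along the divisor $D$ of $A$. We compute
its residue in a basis adapted to both filtrations. Bases of this kind, and formulas for the
restriction of first order theta operators to the divisors of Hasse invariants, are developed for
Shimura varieties of Hodge type by Ortiz \cite[\S3.3, \S4.4]{Ortiz}. The second order formula that we
need is proved directly in Lemma \ref{residue}. The residue is $k-\frac12$ times a derivative in a
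Serre--Tate direction.

Suppose that $\Theta^{[2]}F=0$ and $p\nmid 2k-1$. Then $F|_D$ is constant in the Serre--Tate
directions. These do not span the tangent space of $D$. However, the theta derivations are
diagonalizable, and an isotropic vector of a quadratic form of rank one lies in its radical. This
supplies the missing directions. It follows that $F|_D=h^rG^p$, where $h$ is the second Hasse
invariant. Since $h$ has simple zeros, $G$ has no poles, and so its weight is non-negative.

\subsubsection{The form $\Psi$}
The divided congruence $(\widetilde A-1)/p$ is a function on the second layer of the Igusa tower, as
in Katz's work in degree one \cite{Katz-higher}. Its twist by $\chi$ descends to the ordinary locus,
and we have to find the order of its pole along $D$. A local estimate shows that the order is at most
$p-1$, and the Siegel $\Phi$-operator shows that it is at least $(p+1)/2$. Theorem \ref{intro-A}
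excludes every value in this interval except the smallest.

\subsection{Organization}
Section \ref{sec-siegel} collects the standard facts about Siegel modular varieties that we use.
Section \ref{sec-D} contains the local computations along $D$. In Section \ref{sec-weights} we prove
the restrictions on the weight. In Section \ref{sec-optimal} we construct the forms that attain the
bounds, and we deduce Corollary \ref{range}.

\section{The Siegel modular variety}\label{sec-siegel}

\subsection{Modular forms and Fourier expansions}
Our reference for this subsection is \cite[Ch.~V]{FC}. The variety $X$ is smooth and irreducible. It
is open in its minimal compactification $X^*$, which is projective, and $X^*\setminus X$ has
codimension $n$. The bundle $\omega$ extends to an ample line bundle on $X^*$, and modular forms extend
to $X^*$. In degree one this extension is part of the definition of a modular form. The Fourier
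expansion of a form is its value on Mumford's family, whose multiplicative periods we denote by
$q_{ab}=q_{ba}$. We write $q^T=\prod_{a,b}q_{ab}^{T_{ab}}$. The $q$-expansion principle says that a
rational section of $\omega^k$ is determined by this value. We allow the level to grow through
integers prime to $p$, which does not change the filtration.

\begin{lemma}\label{operations}
Let $F=\sum a(T)q^T$ have degree $n$, weight $k$ and level $N$.
\begin{enumerate}
\item We have $a({}^tgTg)=a(T)$ for all $g\in\SL_n(\Z)$ with $g\equiv1 \bmod N$.
\item For $g\in\GL_n(\Z_{(p)})$, the series $\sum a(T)q^{{}^tgTg}$ is a form of weight $k$.
\item Suppose that $F$ is supported on integral matrices, and let $p\nmid M$. For any function
$\psi:\Sym_n(\Z/M)\to\Fpbar$, the series $\sum\psi(T)a(T)q^T$ is a form of weight $k$.
\item Fix $d_1,\dots,d_{n-1}$. The sum of $a(T)q^{T_{nn}}$ over all $T$ with $T_{ii}=d_i$ for $i<n$
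is an elliptic modular form of weight $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Sp_{2n}(\Z_{(p)})$ acts on the tower of levels prime to $p$ through prime-to-$p$ isogenies,
and its Siegel parabolic acts on Fourier expansions by the classical formulas. The Levi factor gives
(1) and (2). The unipotent radical gives (3) when $\psi$ is a character, and characters span all
functions because $p\nmid M$. For (4), pull $F$ back to a product of $n$ compactified modular curves.
By the K\"unneth formula the result is a sum of products of elliptic modular forms of weight $k$. Now
take the coefficient of $\prod_{i<n}q_{ii}^{d_i}$.
\end{proof}

When all $d_i$ are zero, the form in (4) is the iterate $\Phi^{n-1}F$ of the Siegel operator.

\subsection{The conjugate filtration and the Hasse invariant}\label{sec-conj}
Let $\cH$ be the first de Rham cohomology of the universal abelian scheme. It carries the Gauss--Manin
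connection $\nabla$ and a horizontal symplectic pairing $\langle\,,\rangle$. The Hodge bundle
$\cE\subset\cH$ is Lagrangian, and $\omega=\det\cE$. For $f\in\cH$ we write
$\bar f=\langle f,\cdot\,\rangle\in\cE^\vee$. This identifies $\cH/\cE$ with $\cE^\vee$.

For a vector field $\xi$ put $\kappa_\xi(e,e')=\langle\nabla_\xi e,e'\rangle$. By the Kodaira--Spencer
isomorphism, $\xi\mapsto\kappa_\xi$ identifies the tangent bundle with the bundle of symmetric bilinear
forms on $\cE$. For $a,b\in\cE^\vee$ we denote by $ab$ the vector field with
$\kappa_{ab}=\frac12(a\otimes b+b\otimes a)$.

Frobenius gives a $p$-linear map $\varphi:\cE^\vee\to\cH$ whose values are horizontal. Its
linearization is an isomorphism of $(\cE^\vee)^{(p)}$ onto a Lagrangian subbundle $\cU\subset\cH$, the
conjugate filtration. The Hasse--Witt map is $y\mapsto\overline{\varphi(y)}$. Its stable rank at a point
is the $p$-rank, and its determinant is $A\in H^0(X,\omega^{p-1})$. Let $D$ be the zero scheme of $A$,
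and let $\Xo=X\setminus D$. Let $D^\circ\subset D$ be the open subset where $\cE\cap\cU$ has dimension
one. For $n\ge2$ we use the following facts, see \cite{vdG} and \cite[Ch.~V]{FC}.
\begin{itemize}
\item The locus $D\setminus D^\circ$ has codimension $3$ in $X$.
\item The locus of $p$-rank at most $n-2$ has pure codimension $2$.
\item The group $\Sp_{2n}(\Z/N)$ permutes the components of $D$ transitively.
\item The form $A$ does not vanish identically on any component of $X^*\setminus X$.
\end{itemize}

\subsection{Theta operators on the ordinary locus}
Over $\Xo$ the map $f\mapsto\bar f$ is an isomorphism $\cU\cong\cE^\vee$. Transporting $\nabla$ gives a
connection on $\cE^\vee$, hence on $\omega^k$ and on the tangent bundle. We denote all of these by
$\nn$.

\begin{defn}
An \emph{Igusa frame} is a basis $f_1,\dots,f_n$ of $\cU$ with $\varphi(\bar f_a)=f_a$ for all $a$. Given
one, we put $\theta_{ab}=\bar f_a\bar f_b$, and we let $\omega_{\can}$ be the generator of $\omega$ dual
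to $\bar f_1\wedge\dots\wedge\bar f_n$.
\end{defn}

Igusa frames form an \'etale $\GL_n(\F_p)$-torsor over $\Xo$. The vector fields $\theta_{ab}$ and the
section $\omega_{\can}$ are horizontal for $\nn$. On Mumford's family the invariant differentials of the
torus give a basis $e_a$ of $\cE$. There is an Igusa frame with $\langle f_a,e_b\rangle=\delta_{ab}$ and
$\nabla e_a=\sum_b f_b\otimes dq_{ab}/q_{ab}$, see \cite[\S III.9]{FC}. We fix the sign of the pairing in
this way. For this frame we have $\theta_{ab}q^T=T_{ab}q^T$.

\begin{lemma}\label{components}
The $\theta_{ab}$ commute and satisfy $\theta_{ab}^p=\theta_{ab}$. Hence every \'etale local section $F$
of $\omega^k$ over $\Xo$ decomposes uniquely as
$$
F=\sum_{T\in\Sym_n(\F_p)}F_T,\qquad \nn_{\theta_{ab}}F_T=T_{ab}F_T .
$$
A modular form $F$ has rank at most $j$ if and only if $F_T=0$ for all $T$ of rank greater than $j$.
\end{lemma}

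\begin{proof}
The two identities do not depend on the Igusa frame. They hold on Mumford's family, so they hold
everywhere. The decomposition follows because $\omega_{\can}$ is horizontal. The sum of the $F_T$ over all
$T$ of rank greater than $j$ is also independent of the frame. It is therefore a section over $\Xo$, and
its Fourier expansion is the corresponding part of the expansion of $F$. We conclude by the
$q$-expansion principle.
\end{proof}

We regard $T$ as the symmetric bilinear form on $\cE^\vee$ with $T(\bar f_a,\bar f_b)=T_{ab}$. Then
$\nn_{ab}F_T=T(a,b)F_T$ for arbitrary sections $a,b$ of $\cE^\vee$. The Hessian
$$
\operatorname{Hess}F(\xi,\eta)=\nn_\xi\nn_\eta F-\nn_{\nn_\xi\eta}F
$$
is bilinear over functions. Evaluating it on the $\theta_{ab}$ shows that
$\operatorname{Hess}F_T(ab,cd)=T(a,b)T(c,d)F_T$. We define
\begin{equation}\label{Q}
\begin{split}
Q_{a,b}F&=\operatorname{Hess}F(bb,aa)-\operatorname{Hess}F(ab,ab)\\
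&=\sum_T\bigl(T(a,a)T(b,b)-T(a,b)^2\bigr)F_T .
\end{split}
\end{equation}
In particular $Q_{a,b}F=0$ for all $a,b$ if $F$ has rank at most one.

\section{Restriction to the non-ordinary locus}\label{sec-D}

In this section $n\ge2$. We fix a closed point $x\in D^\circ$ and let $R$ be the completed local ring of
$X$ at $x$. The index $i$ runs over $1,\dots,n-1$. Igusa frames are taken over a separable closure of the
fraction field of $R$, to which all derivations extend.

\subsection{Adapted frames}
The map $\cU\to\cE^\vee$ has rank $n-1$ at $x$. We can therefore choose a basis $y_1,\dots,y_n$ of
$\cE^\vee_R$ such that, with
$$
f_i=\varphi(y_i),\qquad u=\varphi(y_n),\qquad \ell_i=\bar f_i,
$$
the $\ell_i$ are independent at $x$. Then $f_1,\dots,f_{n-1},u$ is a horizontal basis of $\cU_R$. Complete
the $\ell_i$ to a basis $\ell_1,\dots,\ell_{n-1},\epsilon$ of $\cE_R^\vee$, and let $e_1,\dots,e_n$ be the
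dual basis of $\cE_R$. Write
\begin{equation}\label{ubar}
\bar u=\sum_i z_i\ell_i+t\epsilon .
\end{equation}
The determinant of $\cU\to\cE^\vee$ in these bases is $t$, so $t$ is an equation for $D$. Modulo $t$, the
section $u-\sum z_if_i$ lies in $\cE$, is orthogonal to the $f_i$, and does not vanish at $x$. It is
therefore a unit multiple of $e_n$. After rescaling $\epsilon$ we may assume that
\begin{equation}\label{normalization}
u=\sum_i z_if_i-e_n+tv \qquad\text{for some } v\in\cH_R .
\end{equation}

\begin{defn}
We call these data an \emph{adapted frame} at $x$. The frame is \emph{special} if $y_i=\ell_i$ for all
$i<n$, so that the $f_i$ are part of an Igusa frame.
\end{defn}

Special frames exist when $x$ has $p$-rank $n-1$. Indeed, the Hasse--Witt map then has $n-1$ independent
fixed vectors at $x$, and they lift to fixed vectors over $R$ by iterating the map.

Put $Y_i=\ell_i\epsilon$, $Z=\epsilon\epsilon$ and $\omega_1=e_1\wedge\dots\wedge e_n$. Let $\cT$ be the
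$R$-module spanned by the vector fields $\ell_ia$ with $a\in\cE_R^\vee$. Equivalently, $\cT$ consists of the
$\xi$ with $\kappa_\xi(e_n,e_n)=0$.

\begin{lemma}\label{frame}
In an adapted frame the following hold.
\begin{enumerate}
\item $Zt\equiv1$ and $Y_iz_{i'}\equiv\frac12\delta_{ii'}$ modulo $t$.
\item $\xi t\in t^2R$ for all $\xi\in\cT$.
\item $\nn_\xi\omega_1=(\xi t/t)\,\omega_1$ for all vector fields $\xi$.
\end{enumerate}
In particular $D^\circ$ is smooth, $D$ is reduced, and $\cT/t\cT$ is the module of derivations of $R/t$.
\end{lemma}

\begin{proof}
Put $z_n=t$, so that $z_a=\langle u,e_a\rangle$ for $1\le a\le n$. The $f_i$ are horizontal and
$\langle f_i,e_a\rangle$ is constant, so $\langle f_i,\nabla_\xi e_a\rangle=0$. Since $u$ is horizontal,
\eqref{normalization} gives
$$
\xi z_a=\langle u,\nabla_\xi e_a\rangle=\kappa_\xi(e_a,e_n)+t\langle v,\nabla_\xi e_a\rangle .
$$
This proves (1). It also shows that $\xi t=t\langle v,\nabla_\xi e_n\rangle$ for $\xi\in\cT$. For such $\xi$,
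differentiating \eqref{normalization} gives $\nabla_\xi e_n\equiv\sum(\xi z_i)f_i \bmod t$. Pairing
\eqref{normalization} with $f_i$ gives $\langle v,f_i\rangle=0$, because $\cU$ is isotropic and
$\ell_i(e_n)=0$. Hence $\langle v,\nabla_\xi e_n\rangle\in tR$, which is (2).

The generator of $\omega$ dual to $\ell_1\wedge\dots\wedge\ell_{n-1}\wedge\bar u$ is horizontal, and it equals
$t^{-1}\omega_1$. This is (3). By (1) the divisor $D$ is smooth at $x$, and by (2) its derivations are as
stated. Finally, $D$ is a generically reduced divisor in a smooth variety, so it is reduced.
\end{proof}

\subsection{The residue of the second order operator}
We say that a section of $\omega^k$ over $R[1/t]$ has \emph{order at least $\nu$} if it lies in
$t^\nu R\,\omega_1^k$. By Lemma \ref{frame}, the operators $\nn_\xi$ with $\xi\in\cT$ do not lower the order.

\begin{lemma}\label{residue}
Let $F$ be a section of $\omega^k$ of order at least $\nu$. Then
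$$
Q_{\ell_i,\epsilon}F\equiv\Bigl(k+\nu-\frac12\Bigr)\,t^{-1}\,\nn_{\ell_i\ell_i}F
\pmod{t^\nu R\,\omega_1^k}.
$$
\end{lemma}

\begin{proof}
The vector field $\ell_i\ell_i$ is horizontal, so by definition
$$
Q_{\ell_i,\epsilon}F=\nn_Z\nn_{\ell_i\ell_i}F-\nn_{Y_i}\nn_{Y_i}F+\nn_{\nn_{Y_i}Y_i}F .
$$
We work modulo sections of order at least $\nu$. The middle term then vanishes, since $Y_i\in\cT$. The section
$\nn_{\ell_i\ell_i}F$ has order at least $\nu$, so by Lemma \ref{frame}(1) and (3) the first term is
$(k+\nu)t^{-1}\nn_{\ell_i\ell_i}F$.

For the last term, apply $\nn_{Y_i}$ to \eqref{ubar}. As $\bar u$ and the $\ell_{i'}$ are horizontal, we get
$$
t\,\nn_{Y_i}\epsilon=-\sum_{i'<n}(Y_iz_{i'})\ell_{i'}-(Y_it)\epsilon\equiv-\tfrac12\ell_i \pmod{t\cE_R^\vee}.
$$
Thus $\nn_{Y_i}Y_i=\ell_i\,\nn_{Y_i}\epsilon$ lies in $-\frac1{2t}\ell_i\ell_i+\cT$, and the last term is
$-\frac12t^{-1}\nn_{\ell_i\ell_i}F$.
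\end{proof}

\begin{prop}\label{local-pth-power}
Let $F$ be a modular form of weight $k$ and rank at most one, with $p\nmid2k-1$. Write $F=g\,\omega_1^k$ in a
special frame. Then the image of $g$ in $R/t$ is a $p$th power.
\end{prop}

\begin{proof}
Fix $i<n$. We have $Q_{\ell_i,\epsilon}F=0$, so Lemma \ref{residue} with $\nu=0$ gives
$\nn_{\ell_i\ell_i}F\equiv0 \bmod t$. Therefore
$$
F'=F-(\nn_{\ell_i\ell_i})^{p-1}F
$$
is congruent to $F$ modulo $t$. Since the frame is special, $\ell_i\ell_i=\theta_{ii}$. So $F'$ is the sum of
those $F_T$ for which $T(\ell_i,\ell_i)=0$. Only forms $T$ of rank at most one occur in $F$, and for these
$T(\ell_i,\ell_i)=0$ implies $T(\ell_i,a)=0$ for every $a$. Hence $\nn_{\ell_ia}F'=0$. It follows that
$\nn_{\ell_ia}F\equiv0 \bmod t$ for all $a\in\cE_R^\vee$.

As $i$ varies we obtain $\nn_\xi F\equiv0 \bmod t$ for all $\xi\in\cT$. By Lemma \ref{frame}(2) and (3) we
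also have $\nn_\xi\omega_1\equiv0 \bmod t$. So $g \bmod t$ is killed by all derivations of the power series ring
$R/t$, and it is a $p$th power.
\end{proof}

\subsection{The second Hasse invariant}
Hasse invariants on the deeper strata are well known, see \cite{Boxer}, and \cite{Pilloni} for one of weight
$p^2-1$ in degree two. We need the version with simple zeros and its expression in a special frame, so we give
the construction.

On $D^\circ$ the intersection $\cL=\cE\cap\cU$ is a line bundle, and there is an exact sequence
$$
0\to\cL\to\cU\to\cE^\vee\to\cL^\vee\to0 .
$$
Taking determinants and using $\det\cU\cong\omega^{-p}$, we obtain an isomorphism
\begin{equation}\label{L2}
\cL^{-2}\cong\omega^{p-1}.
\end{equation}
Given a local section $l$ of $\cL$, write $l=\sum_a c_a\varphi(y_a)$ for a basis $y_a$ of $\cE^\vee$, and put
$C(l)=\sum_a c_a\,y_a(l)^p$. This is the pairing of $l\in\cU\cong(\cE^\vee)^{(p)}$ with $l^{(p)}\in\cE^{(p)}$. It
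is independent of the basis, and it defines a section $C$ of $\cL^{-(p+1)}$.

\begin{defn}
The \emph{second Hasse invariant} $h\in H^0(D^\circ,\omega^{(p^2-1)/2})$ is the image of $C$ under the
$\frac{p+1}2$th power of \eqref{L2}.
\end{defn}

\begin{prop}\label{second-hasse}
\begin{enumerate}
\item The zero scheme of $h$ is a smooth divisor in $D^\circ$. Its points are those of $p$-rank at most $n-2$.
\item In a special frame, $h$ is the product of $\omega_1^{(p^2-1)/2}$ and the $p$th power of a unit of $R/t$.
\end{enumerate}
\end{prop}

\begin{proof}
At a closed point of $D^\circ$, let $l=\varphi(y)$ span $\cL$. The kernel of the Hasse--Witt map is spanned by
$y$, and its image is the annihilator of $l$. So the $p$-rank is $n-1$ exactly when $C(l)=y(l)^p$ is non-zero.

Now take an adapted frame at $x$. By \eqref{normalization} the bundle $\cL$ is generated by $e_n=\sum z_if_i-u$.
Therefore
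\begin{equation}\label{C}
C(e_n)=\sum_{i<n}z_i\,y_i(e_n)^p-y_n(e_n)^p \qquad\text{in } R/t .
\end{equation}
The $y_a(e_n)$ do not all vanish at $x$. If $C$ vanishes at $x$, it follows that $y_i(e_n)$ is a unit for some
$i<n$. By Lemma \ref{frame}(1), $Y_iC(e_n)=\frac12y_i(e_n)^p$ is then a unit. This proves (1).

Let $\delta=\det(y_a(e_b))$, which is a unit. The generator $f_1\wedge\dots\wedge f_{n-1}\wedge u$ of $\det\cU$
corresponds to $\delta^p\omega_1^{-p}$ under $\varphi$, and to $\pm e_n^2\omega_1^{-1}$ under the exact sequence.
So \eqref{L2} sends $e_n^{-2}$ to $\pm\delta^{-p}\omega_1^{p-1}$. In a special frame $y_i(e_n)=0$ for $i<n$ and
$y_n(e_n)=\delta$, so \eqref{C} reads $C(e_n)=-\delta^p$. This proves (2).
\end{proof}

\section{Weights in the kernel}\label{sec-weights}

\subsection{An inequality in every rank}
The next proposition is based on the theta decomposition of a Fourier--Jacobi coefficient, as in \cite[\S3]{BKT}.
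We carry it out with the integral extracts of \cite{BN10}, so that it applies to forms which need not lift to
characteristic zero.

\begin{prop}\label{inequality}
Let $F$ have degree $n$, weight $k$ and rank $j$, with $0<j<n$. Define $0\le c<p$ by $2c\equiv j-2k \bmod p$. Then
$2k=j+2c(p-1)+mp$ with $m\ge0$ and $m\equiv j \bmod 2$.
\end{prop}

\begin{proof}
The equation defines an integer $m\equiv j \bmod 2$, and we must show that $m\ge0$. Choose $T_0$ with
$a(T_0)\ne0$ whose reduction has rank $j$. As $p$ is odd, $T_0$ can be diagonalized over $\Z_{(p)}$. By Lemma
\ref{operations}(2) we may assume that $F$ is supported on integral matrices and that $T_0=\diag(d_1,\dots,d_n)$
with $p\nmid d_1\cdots d_j$. Let $M$ be a multiple of the level which is prime to $p$ and larger than all the $d_a$.

Let $\Sigma$ be the set of integral symmetric $T$ with upper left block $\diag(d_1,\dots,d_{n-1})$ such that
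$$
T_{in}=Md_ix_i \text{ with } x_i\in\Z \quad (i\le j),\qquad M\mid T_{in}\quad(j<i<n).
$$
Let $\Sigma_0\subset\Sigma$ be the subset where all the $x_i$ vanish. For $\sigma\in\{\pm1\}^j$ put
$$
f_\sigma=\sum_{T\in\Sigma}\sigma_1^{x_1}\cdots\sigma_j^{x_j}\,a(T)q^{T_{nn}},\qquad
g=\sum_{T\in\Sigma_0}a(T)q^{T_{nn}} .
$$
A semi-definite matrix satisfies $T_{ab}^2\le T_{aa}T_{bb}$. So once the first $n-1$ diagonal entries are fixed,
membership in $\Sigma$ is, on the support of $F$, a congruence condition modulo $Md_1\cdots d_j$. By Lemma
\ref{operations}(3) and (4), each $f_\sigma$ is an elliptic modular form of weight $k$. The same inequality shows
that the coefficient of $q^{d_n}$ in $g$ is $a(T_0)$, so $g\neq0$. For $T\in\Sigma_0$ the principal minor on
$\{1,\dots,j,n\}$ is $d_1\cdots d_jT_{nn}$. Since $F$ has rank $j$, all the exponents of $g$ are divisible by $p$.

Adding $\sum_{i\le j}Mx_i$ times the $i$th basis vector to the last basis vector gives a bijection
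$\Sigma_0\times\Z^j\to\Sigma$. It increases $T_{nn}$ by $M^2\sum d_ix_i^2$, and it preserves $a(T)$ by Lemma
\ref{operations}(1). With $\vartheta_1(q)=\sum_{x\in\Z}q^{x^2}$ we obtain
$$
f_\sigma=g\prod_{i\le j}\vartheta_1(\sigma_iq^{M^2d_i}).
$$
The series $\vartheta_1(q)^2$ and $\vartheta_1(-q)^2$ are eta quotients of weight one and level a power of $2$. Over
$\Z[1/2]$ they vanish only at the cusps above $1/2$ and $0$ of $X_0(4)$, respectively. Hence at every point of the
modular curve there is a $\sigma$ for which the square of the product above does not vanish. It follows that $g^2$
is a modular form of weight $2k-j$, whose order at every supersingular point is even.

We have $\theta(g^2)=0$. By Proposition \ref{classical}(2), $g^2=A^aG^p$ for a modular form $G$, and comparing
weights gives $a\equiv 2c \bmod p$. Since $A$ has simple zeros, the order of $g^2$ at each supersingular point is
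congruent to $2c$ modulo $p$. Being even, it is congruent to $2c$ modulo $2p$, so it is at least $2c$. Thus $A^{2c}$
divides $g^2$, and $2k-j\ge2c(p-1)$.
\end{proof}

\subsection{Forms of rank one}

\begin{theorem}\label{rank-one}
Let $F$ be a form of degree $n\ge2$, weight $k$ and rank at most one, which is not divisible by $A$. Assume that
$p\nmid 2k-1$, and define the integers $r$ and $m$ by
$$
k=r\,\frac{p^2-1}2+mp,\qquad 0\le r\le p-2 .
$$
Then $m\ge0$. If $F$ has rank one and $r=0$, then $k\ge p(p+1)/2$. If $m=0$, then $F$ is a constant multiple of $h^r$
on each component of $D^\circ$.
\end{theorem}

\begin{proof}
The equation forces $r\equiv-2k \bmod p$, and $r\ne p-1$ because $p\nmid2k-1$. So $r$ and $m$ exist and are unique.
Since $D$ is reduced, there is a component of $D^\circ$ on which $F$ does not vanish identically. Let $D_1$ be any such
component. By Proposition \ref{second-hasse}(1) it contains a point $x$ of $p$-rank $n-1$.

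Write the rational section $F/h^r$ of $\omega^{mp}$ on $D_1$ as $\phi\,\omega_2^{mp}$, where $\omega_2$ generates $\omega$
on a Zariski neighbourhood of $x$. By Propositions \ref{local-pth-power} and \ref{second-hasse}(2), the function $\phi$ is
a $p$th power in $R/t$. So $d\phi=0$, and $\phi$ is a $p$th power in the function field of $D_1$. Therefore
$$
F|_{D_1}=h^rG^p
$$
for a non-zero rational section $G$ of $\omega^m$. We have $p\divi(G)\ge-r\divi(h)$. The divisor of $h$ is reduced and
$r<p$, so $G$ is regular on the smooth variety $D_1$.

Let $D_1^*$ be the closure of $D_1$ in $X^*$. By the facts in \S\ref{sec-conj}, the set $D_1^*\setminus D_1$ has
codimension at least $2$ in $D_1^*$. Hence $G$ extends to the normalization of $D_1^*$. This is a projective variety of
positive dimension on which $\omega$ is ample. So $m\ge0$, and $G$ is constant if $m=0$.

Finally, suppose that $F$ has rank one and $r=0$. Then $p\mid k$, and Proposition \ref{inequality} applies with $j=1$ and
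$c=(p+1)/2$. It gives $2k\ge1+(p^2-1)+p$.
\end{proof}

Dividing by a power of $A$ does not change the Fourier expansion. So Theorem \ref{intro-A} follows, and Proposition
\ref{inequality} gives the first assertion of Theorem \ref{intro-C}.

\section{Optimality}\label{sec-optimal}

\subsection{Examples from theta series}
Let $\vartheta=\sum_{x\in\Z^n}q^{x\,{}^tx}$. Its square is a modular form of weight one for $\Gamma_1(4)$.

\begin{prop}\label{theta-examples}
\begin{enumerate}
\item Let $2\le j<n$ and $p>j$. Let $1\le c\le j/2$, and let $m\ge0$ with $m\equiv j \bmod 2$. Then
$$
F=A^c\vartheta^{\,j+mp}+\vartheta^{\,j-2c+(m+2c)p}
$$
has rank $j$, and $2w(F)=j+2c(p-1)+mp$.
\item For all $n\ge2$ and odd $p$, the form $A^{(p+1)/2}\vartheta^{p+1}+\vartheta^{p(p+1)}$ has rank one and filtration
$p(p+1)/2$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases the exponents of $\vartheta$ are even and the two summands have the stated weight. The series $\vartheta^j$
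is supported on matrices of rank at most $j$. Its coefficient at $\diag(1_j,0)$ is $2^jj!$, so it has rank $j$ if $p>j$.
Multiplication by a non-zero $p$th power commutes with all the $\Theta^{[i]}$, so it preserves the rank. In (1) the
summands therefore have rank $j$ and $j-2c$, and in (2) they have rank $1$ and $0$. This gives the ranks.

If one of these forms were divisible by $A$, then so would be a power of $\vartheta^2$. As $D$ is reduced, $A$ would divide
$\vartheta^2$. This is impossible, since $\vartheta^2$ has weight $1<p-1$.
\end{proof}

For $p\ge n+3$ these examples lift to characteristic zero, by replacing $A$ with $\widetilde A$.

\subsection{The twisting operator}
For an \'etale local function $g$ on $\Xo$ put
$$
\Tw(g)=\sum_T\chi(T)\,g_T .
$$
This does not depend on the Igusa frame, because $\chi$ is invariant under $\GL_n(\F_p)$. It kills constants, and it
multiplies the coefficient of $q^T$ by $\chi(T)$. We bound the pole that it creates along $D$.

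\begin{lemma}\label{twist-bound}
Let $n\ge2$ and $p\ge2n+3$, and let $x\in D$ have $p$-rank $n-1$. In the notation of Section \ref{sec-D}, we have
$\Tw(t^{-1}R)\subset t^{1-p}R$.
\end{lemma}

\begin{proof}
Take a special frame. Complete $f_1,\dots,f_{n-1}$ by $f_n$ to an Igusa frame, and put $\ell_n=\bar f_n$. Let $\lambda$ be
the coefficient of $f_n$ in $u$. Both frames are horizontal, so $\lambda$ is killed by all derivations. By \eqref{ubar},
\begin{equation}\label{lambda}
\lambda\ell_n\equiv t\epsilon \quad\text{modulo the span of } \ell_1,\dots,\ell_{n-1}.
\end{equation}
With $\delta=y_n(e_n)\in R^\times$ we get $y_n\equiv(\delta\lambda/t)\ell_n$ modulo this span. Applying $\varphi$ gives
$\lambda=(\delta\lambda/t)^p$. Hence $\lambda^{p-1}=(t/\delta)^p$ is an element of $R$ of order $p$.

The $\theta_{ab}$ with $a,b<n$ lie in $\cT$, so they preserve $t^{-1}R$. We may therefore assume that $g\in t^{-1}R$ lies in
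one of their joint eigenspaces $V_S\subset R[1/t]$, where $S\in\Sym_{n-1}(\F_p)$. Then $g_T=0$ unless $T$ has upper left block
$S$. If $S$ has rank at least two, then $\Tw(g)=0$. Otherwise, after changing the $f_i$ by an element of $\GL_{n-1}(\F_p)$, we
may assume that $S=\diag(s,0,\dots,0)$.

Suppose that the $i$th row of $S$ vanishes. By \eqref{lambda}, the operator $\lambda\theta_{in}$ agrees on $V_S$ with $tY_i$. So
it preserves $V_S$ and raises the order by at least one. Hence the projector
$$
\Pi_i=1-\theta_{in}^{p-1}=1-\lambda^{1-p}(\lambda\theta_{in})^{p-1}
$$
onto the kernel of $\theta_{in}$ preserves $V_S$ and lowers the order by at most one.

\emph{The case $s=0$.} A matrix of rank one with zero upper left block is of the form $\diag(0,\dots,0,T_{nn})$. So
$$
\Tw(g)=\theta_{nn}^{(p-1)/2}g',\qquad g'=\Pi_1\cdots\Pi_{n-1}\,g,
$$
and $g'$ has order at least $-n$. On the common kernel in $V_0$ of the $\theta_{in}$ with $i<n$, we have
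$\lambda^2\theta_{nn}=t^2Z$ by \eqref{lambda}. This operator preserves that kernel and raises the order by at least one. So
$\theta_{nn}^{(p-1)/2}=\lambda^{1-p}(\lambda^2\theta_{nn})^{(p-1)/2}$ lowers the order by at most $(p+1)/2$. Thus $\Tw(g)$ has
order at least $-n-(p+1)/2\ge1-p$.

\emph{The case $s\ne0$.} Now $T$ has rank one exactly when $T_{in}=0$ for $1<i<n$ and $T_{11}T_{nn}=T_{1n}^2$. So
$$
\Tw(g)=\Bigl(\frac sp\Bigr)\bigl(1-Q_{\ell_1,\ell_n}^{\,p-1}\bigr)g',\qquad g'=\Pi_2\cdots\Pi_{n-1}\,g,
$$
and $g'$ has order at least $1-n$. Let $V'\subset V_S$ be the common kernel of the $\theta_{in}$ with $1<i<n$. For every $T$ that
occurs in $V'$, the vectors $\ell_2,\dots,\ell_{n-1}$ lie in the radical. By \eqref{Q} and \eqref{lambda} we therefore have
$\lambda^2Q_{\ell_1,\ell_n}=t^2Q_{\ell_1,\epsilon}$ on $V'$. This operator preserves $V'$, and by Lemma \ref{residue} it raises the
order by at least one. Hence $Q_{\ell_1,\ell_n}^{\,p-1}$ lowers the order by at most $2p-(p-1)=p+1$.

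If $W=\Tw(g)$ is non-zero, its exact order $\nu$ thus satisfies $\nu\ge-p-n>(1-3p)/2$. On the other hand, $Q_{\ell_1,\epsilon}W=0$
and $\theta_{11}W=sW$. So Lemma \ref{residue} with $k=0$ gives $2\nu\equiv1 \bmod p$. It follows that $\nu\ge(1-p)/2$.
\end{proof}

\subsection{A form of weight \texorpdfstring{$(p^2-1)/2$}{(p2-1)/2}}
Let $p\ge2n+3$, and fix $\widetilde A$ as in the introduction. We regard it as a section of $\omega^{p-1}$ on the moduli space over
the Witt vectors $W(\Fpbar)$. Over the ordinary locus modulo $p^2$, the embeddings of $\mu_{p^2}^n$ into the universal abelian scheme
form an \'etale $\GL_n(\Z/p^2)$-torsor. Such an embedding determines a generator $\widetilde\omega_{\can}$ of $\omega$, and
$A\equiv\widetilde\omega_{\can}^{\,p-1} \bmod p$. We can therefore write
$$
\widetilde A\equiv(1+p\,\cG)\,\widetilde\omega_{\can}^{\,p-1} \pmod{p^2}
$$
for a unique function $\cG$ on the special fiber of the torsor. Changing the embedding multiplies $\widetilde\omega_{\can}^{\,p-1}$ by
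an element of $1+p\Z/p^2\Z$, so it adds a constant to $\cG$. Hence $\Tw(\cG)$ descends to a regular function on $\Xo$. This function is
invariant under $\Sp_{2n}(\Z/N)$. On Mumford's family $\cG=(\widetilde A-1)/p$, so the Fourier expansion of $\Tw(\cG)$ is the series
$\Psi$ of Theorem \ref{intro-B}.

We first treat degree one. Put $s=(p-1)/2\ge2$, and let $\cG_1$ be the function attached as above to the Eisenstein series $E_{p-1}$.

\begin{lemma}\label{degree-one}
The series $\theta^s\cG_1$ has filtration $(p^2-1)/2$. The same is true of $\theta^s(\cG_1+g)$ for every mod $p$ elliptic modular form
$g$ of level one and weight $p-1$.
\end{lemma}

\begin{proof}
By the theorem of von Staudt and Clausen, $\cG_1=-2\sum\sigma_{p-2}(m)q^m$. Since $E_{p+1}\equiv E_2 \bmod p$, we get
$$
\theta^s\cG_1=-2\sum_{m\ge1}m^{s-1}\sigma_1(m)q^m=\tfrac1{12}\,\theta^{s-1}E_{p+1}.
$$
We have $w(E_{p+1})=p+1$, as there is no non-zero form of level one and weight two. By Proposition \ref{classical}(1) the right-hand
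side has filtration $s(p+1)=(p^2-1)/2$.

Let $\partial=\theta-\frac k{12}E_2$ be the Serre derivative in weight $k$. A form $g$ of weight $k$ satisfies
$$
\theta^2g=\partial^2g-\frac k{144}E_4g+(k+1)\Bigl(\frac16E_2\,\partial g+\frac k{144}E_2^2g\Bigr).
$$
For $k=p-1$ the last term vanishes modulo $p$, so $\theta^2g$ is a form of weight $p+3$. Then $\theta^sg$ is a form of weight
$p+3+(s-2)(p+1)=s(p+1)-(p-1)$. Adding it does not change the filtration.
\end{proof}

\begin{theorem}\label{psi}
Let $n\ge2$ and $p\ge2n+3$. Then $A^{(p+1)/2}\Tw(\cG)$ is a modular form, and it is not divisible by $A$.
\end{theorem}

\begin{proof}
We first show that $A^{p-1}\Tw(\cG)$ is regular on $X$. Every component of $D$ contains a point $x$ of $p$-rank $n-1$, so it is enough to
show that $\Tw(\cG)\in t^{1-p}R$ at such a point. Fix a special frame at $x$, and complete the $f_i$ to an Igusa frame.

Let $\widetilde R$ be the completed local ring at $x$ of the moduli space over $W(\Fpbar)$. The connected part of the $p$-divisible group
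over $\widetilde R$ has multiplicative part $\mu_{p^\infty}^{n-1}$. The quotient has dimension one and height two. By the Serre--Tate
theorem \cite{Katz-ST} it is the $p$-divisible group of an elliptic curve $E/\widetilde R$ with supersingular reduction. Taking invariant
differentials, we obtain an isomorphism $\omega\cong\omega_E$ over $\widetilde R$. It identifies the two Hasse invariants. It also
identifies the generators $\widetilde\omega_{\can}$, if we use an embedding of $\mu_{p^2}^n$ that extends $\mu_{p^2}^{n-1}$ and the induced
embedding of $\mu_{p^2}$ into $E$. Both $\widetilde A$ and $E_{p-1}(E)$ lift $A$, so their difference is $p$ times a section of
$\omega^{p-1}$ over $\widetilde R$. Therefore
\begin{equation}\label{G-local}
\cG\in\cG_1(E)+t^{-1}R .
\end{equation}

Let $\cU_0$ be the span of $f_1,\dots,f_{n-1}$. It is the Dieudonn\'e module of the \'etale quotient of the $p$-divisible group. By the
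exactness of crystalline Dieudonn\'e theory \cite{BBM} we have $H^1_{\mathrm{dR}}(E/R)=\cU_0^\perp/\cU_0$. This is compatible with Frobenius
and the connections, and with the pairings up to a factor in $\F_p^\times$. The Hodge bundle of $E$ is spanned by $e_n$, and $f_n$ gives an
Igusa frame for $E$. So the Kodaira--Spencer map of $E$ sends $\theta_{ab}$ to zero unless $a=b=n$, and it sends $\theta_{nn}$ to a multiple of
$\theta$ by an element of $\F_p^\times$. It follows that
$$
\Tw(\cG_1(E))=\pm(\theta^s\cG_1)(E).
$$
By Lemma \ref{degree-one} this has order at least $-(p+1)/2$. Together with \eqref{G-local} and Lemma \ref{twist-bound}, this shows that
$\Tw(\cG)\in t^{1-p}R$.

The classical form $\Phi^{n-1}\widetilde A$ is congruent to $1$ modulo $p$. So it equals $E_{p-1}+pg$ for a form $g$ of level one and weight
$p-1$ with coefficients in $\Z_{(p)}$. Hence $\Phi^{n-1}\Psi=\theta^s(\cG_1+g)$, which has filtration $(p^2-1)/2$ by Lemma \ref{degree-one}.
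In particular $\Psi\neq0$. Let $b$ be the least integer for which $F=A^b\Tw(\cG)$ is regular. By Lemma \ref{operations}(4) the weight
$k=b(p-1)$ of $F$ is at least $(p^2-1)/2$. Thus
$$
\frac{p+1}2\le b\le p-1 .
$$

The form $F$ has rank one and is not divisible by $A$. The residue of $-2k$ modulo $p$ is $r=2b-p$, which lies between $1$ and $p-2$. So
$p\nmid2k-1$, and Theorem \ref{rank-one} gives $b(p-1)\ge r(p^2-1)/2$. Since $b\le p-1$, this forces $r=1$. Hence $b=(p+1)/2$.
\end{proof}

We denote the form $A^{(p+1)/2}\Tw(\cG)$ by $\Psi$ as well.

\begin{cor}\label{complete-intersection}
The subscheme $A=\Psi=0$ of $X$ is the reduced locus of $p$-rank at most $n-2$.
\end{cor}

\begin{proof}
The form $\Psi$ has level one and is not divisible by $A$, so it is non-zero on every component of $D$. By Theorem \ref{rank-one} it is a
non-zero constant multiple of $h$ on each component of $D^\circ$. By Proposition \ref{second-hasse}(1), the assertion holds away from
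$D\setminus D^\circ$, which has codimension $3$. Both loci have pure codimension $2$, so they agree as sets. Finally, a generically reduced
complete intersection is reduced.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
Let $F$ have rank $j$, and suppose that $p\nmid2w(F)-j$. If $j=1$, Theorem \ref{intro-A} gives $w(F)\ge(p^2-1)/2$ when $r\ge1$, and
$w(F)\ge p(p+1)/2$ when $r=0$. If $j\ge2$, then $c\ge1$ in Theorem \ref{intro-C}, and $m\ge1$ when $j$ is odd. In all cases $w(F)\ge k_j$.

Now let $p\ge2n+3$. For $j=1$ the bound is attained by $\Psi$. For $j\ge2$ it is attained by the form of Proposition \ref{theta-examples}(1)
with $c=1$ and $m\in\{0,1\}$. In each case $2k_j-j\equiv-2 \bmod p$.
\end{proof}

\end{document}
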